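\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\X}{{\cal X}}
\newcommand{\E}{{\cal E}}
\newcommand{\G}{{\cal G}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tm}{t_{\rm mix}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Mixing times of an evolution model\\ with uncountably many alleles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a population with Dirichlet process breeding and
tournament selection reaches its stationary distribution. For every population
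size $n$, mutation rate and fitness function, the worst-case total variation
distance at time $t$ equals the probability that a fittest allele, initially
carried by everybody, is still present at time $t$. We use this identity to
prove that the condensation threshold of the model is a dynamical phase
transition. With fixed fitness and mutation probability, the chain has a cutoff
at an explicit multiple of $n\log n$ strictly inside the non-condensed phase. If
the fitness of a mutant has tail exponent $a$ at its maximum, the mixing time is
$n^{1+1/\min(a,2)+o(1)}$ at the threshold. In the condensed phase it is
asymptotic to an explicit multiple of $n^{1+a}$, and there is no cutoff. Away
from the threshold we also obtain sharp asymptotics when selection and mutation
weaken as $n$ grows.
\end{abstract}

\section{Introduction}

\paragraph{The model and setup.}
Let $\x=(x_1,\ldots,x_n)$, $n\ge2$, be a population with types in a Polish space
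$\X$. Fix a non-atomic probability measure $\ba$ on $\X$, a number $m>0$ and a
measurable fitness function $w$. One step of evolution consists of the following.
\begin{enumerate}
\item \emph{Breeding.} With probability $m/(n+m)$ the newborn $y$ is a mutant
drawn from $\ba$. Otherwise it is a copy of a uniformly chosen individual.
\item \emph{Single tournament selection.} An index $i$ is chosen uniformly, and
$y$ replaces $x_i$ with probability $w(y)/(w(y)+w(x_i))$.
\end{enumerate}
This is the model of Lember and Watkins \cite{LW} with Dirichlet process
breeding, as studied by Bertacchi, Lember and Zucca \cite{BLZ}. Its kernel $T$
is reversible \cite[Lemma 2.1]{BLZ} with respect to
\[
P_n(d\x)\propto w(x_1)\cdots w(x_n)\,P^n_\xi(d\x),
\]
where $P^n_\xi$ is the law of $n$ draws from the P\'olya urn with base measure
$m\ba$. We assume throughout that $0<w_-\le w\le1$, that $w(x_o)=1$ for some
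$x_o$, and that $\ba(w>1-\e)>0$ for all $\e>0$. After rescaling $w$, this holds
whenever $\X$ is compact, $w$ is continuous and positive, and $\ba$ has full
support. We write $w_x=w(x)$ and $\av f=\int f\,d\ba$.

The papers \cite{LW,BLZ} study $P_n$. This measure describes an evolving
population, or the output of the corresponding genetic algorithm, only after the
chain has had time to reach it. Our subject is that time. Let
\[
d(t)=\sup_{\x}\|T^t(\x,\cdot)-P_n\|_{TV},\qquad
\tm(\e)=\min\{t:d(t)\le\e\},
\]
and let $\gamma=\inf_f P_n\big(f(f-Tf)\big)/{\rm Var}_{P_n}(f)$ be the spectral gap.

\paragraph{The phase transition results.}
Our first result, Theorem \ref{thm:exact}, holds for all values of the
parameters. Start from $(x_o,\ldots,x_o)$ and let $\tau$ be the time at which
the allele $x_o$ is lost. Then
\[
d(t)={\bf P}(\tau>t)\qquad\text{and}\qquad (1-\gamma)^t\le d(t)\le n(1-\gamma)^t .
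\]
We then let $n\to\infty$ in the scaling of \cite{BLZ}:
\begin{equation}\label{scaling}
m=cn^{1-\lambda},\qquad w=\exp[-\phi/n^\lambda],\qquad c>0,\quad\lambda\in[0,1),
\end{equation}
where $\phi\ge0$ is bounded and $\phi(x_o)=0$. Put
\begin{equation}\label{rho}
F(\sigma)=\begin{cases}c\av{(e^{\phi+\sigma}-1)^{-1}},&\lambda=0,\\
c\av{(\phi+\sigma)^{-1}},&\lambda>0,\end{cases}
\qquad\rho=1-F(0)\in[-\infty,1).
\end{equation}
For compact $\X$ and continuous $\phi$ with a unique minimizer,
\cite[Theorems 5.2 and 5.4]{BLZ} show that the limiting type distribution has a
density with respect to $\ba$ if $\rho\le0$, and an atom of mass $\rho$ at $x_o$
if $\rho>0$. The latter phenomenon is called \emph{condensation}. Some of our
statements use the tail condition
\begin{equation}\label{tail}
\ba(\phi\le t)\sim\kappa t^a\quad\text{as }t\downarrow0,\qquad\kappa,a>0 .
\end{equation}
If $\rho\ge0$, then necessarily $a>1$. Theorems \ref{thm:fast}--\ref{thm:slow}
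give the following picture.
\begin{description}
\item[The case $\rho<0$:] There is a cutoff at
$(1-\lambda)\gamma_*^{-1}n^{1+\lambda}\log n$, with an explicit constant
$\gamma_*$. No tail condition is needed.
\item[The case $\rho=0$:] For $\lambda=0$ and under \eqref{tail}, the mixing time
is $n^{1+1/\min(a,2)+o(1)}$.
\item[The case $\rho>0$:] The mixing time is always of larger order than $n^2$.
Under \eqref{tail}, $1/\gamma$ is asymptotic to an explicit multiple of
$n^{2+(a-1)(1-\lambda)}$, and $d(\lfloor t/\gamma\rfloor)\to e^{-t}$.
\end{description}
For $\lambda=0$ and $\rho\ge0$, the slowdown is thus polynomial in $n$, and its
exponent is set by the scarcity of nearly optimal mutations.

\paragraph{The neutral case and the relation with previous work.}
Convergence to stationarity is well understood for neutral Moran models. See
Donnelly and Rodrigues \cite{DR} for two alleles, J.~C.~Watkins \cite{Wa} for
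infinitely many, and Khare and Mukherjee \cite{KM} and Corujo \cite{Co} for
finitely many. These works use lines of descent, stochastic monotonicity or
explicit eigenfunctions. With selection, Cloez and Corujo \cite{CC} control the
empirical measure uniformly in time, which is a different question from the
convergence of the law of the whole population. We know of no earlier
determination of the mixing time for an infinite alleles model with selection.

Condensation under selection and parent-independent mutation goes back to
Kingman \cite{Kin}. Our coupling is a bounding chain in the sense of Huber
\cite{Hu}, and Fearnhead \cite{Fe} applied coupling from the past to genealogies
with selection. The special feature here is that the bounding chain is itself a
copy of the model, so the coupling bound is an equality. For $\rho>0$ we use
electrical network estimates of the kind developed for condensing particle
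systems \cite{AGL,BDG}. Hermon and Salez \cite{HS} relate mixing to the
dissolution of a condensate in the zero-range process, and the three regimes
above resemble those of the Curie--Weiss model \cite{LLP}.

\paragraph{Outline of the paper.}
Section \ref{sec:pre} introduces the measures and the coupling. Section
\ref{sec:exact} contains the results for fixed $n$. Section \ref{sec:phase}
treats the phase transition. The proofs for $\rho=0$ and $\rho>0$ are in the
Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{The measures $P_n$ and $\Pi$}
A \emph{configuration} is a finite point measure $\eta=\sum_i\delta_{x_i}$ on
$\X$, of size $|\eta|=\eta(\X)$. A \emph{family} consists of all individuals of
one type. Let $\Pi$ be the measure on configurations whose restriction to
$\{|\eta|=j\}$ is the image of
\[
\frac{m(m+1)\cdots(m+j-1)}{j!}\,w(x_1)\cdots w(x_j)\,P^j_\xi(d\x),
\]
and put $Z_j=\Pi(|\eta|=j)$, with $Z_0=1$. On configurations, $P_n$ is
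$\Pi(\,\cdot\,;|\eta|=n)/Z_n$. Define $r_\eta(dx)=w_x(m\ba+\eta)(dx)$. The urn
rule and exchangeability give, for $f\ge0$,
\begin{equation}\label{urn}
\int\Pi(d\eta)\int\eta(dx)f(\eta-\delta_x,x)=\int\Pi(d\eta)\int r_\eta(dx)f(\eta,x).
\end{equation}
The Ewens sampling formula \cite{Ew} says that the urn produces a given
partition with block sizes $l_1,\ldots,l_k$ with probability proportional to
$m^k\prod(l_i-1)!$. The blocks have independent types with law $\ba$. Hence
\begin{equation}\label{ewens}
\int f\,d\Pi=\sum_{k\ge0}\frac1{k!}\sum_{l_1,\ldots,l_k\ge1}\int
f\Big(\sum_il_i\delta_{x_i}\Big)\prod_{i=1}^k\frac{m\,w(x_i)^{l_i}}{l_i}\,\ba(dx_i).
\end{equation}
When $s\in(0,1]$ and $s^{|\eta|}\Pi(d\eta)$ is finite, we denote its
normalization by $\PP_s$. Under $\PP_s$, the pairs (type, size) of the families
form a Poisson process with intensity $m(sw_x)^l\,l^{-1}\ba(dx)$. In particular,
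\begin{align}
\log\EE_s e^{\eta(f)}&=m\av{\log\frac{1-sw}{1-swe^f}},\label{laplace}\\
j\,\PP_s(\eta(A)=j)&=\sum_{l=1}^jm\av{(sw)^l1_A}\PP_s(\eta(A)=j-l).\label{rec}
\end{align}

\subsection{The starred chain}
Add to $\X$ a type $*$ with fitness $1$ that mutation never produces, and run
the same dynamics. Let $K$ be the number of stars, $\tau$ the first time at
which $K=0$, and $\eta$ the configuration of the other individuals. Thus
$K=n-|\eta|$. With $\omega=1/(n(n+m))$, the chain moves from $\eta$ to
$\eta+\delta_y$, $\eta-\delta_x$ and $\eta-\delta_x+\delta_y$ with respective
probabilities
\begin{equation}\label{rates}
\omega K\frac{r_\eta(dy)}{1+w_y},\qquad
\omega K\frac{\eta(dx)}{1+w_x},\qquad
\omega\frac{\eta(dx)\,r_\eta(dy)}{w_x+w_y}.
\end{equation}
Let $\hat T$ be this kernel killed at $\tau$. It acts on
$\Omega=\{|\eta|<n\}$, and functions on $\Omega$ are extended by $0$ to
$\{|\eta|=n\}$. By \eqref{urn}, $\hat T$ is reversible with respect to the
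finite measure $\mu=\Pi/K$ on $\Omega$. Its Dirichlet form
$\E(f)=\mu(f(f-\hat Tf))$ is
\begin{equation}\label{form}
\begin{split}
\E(f)={}&\omega\int_{K\ge1}\Pi(d\eta)\int
\frac{(f(\eta+\delta_y)-f(\eta))^2}{1+w_y}\,r_\eta(dy)\\
&+\omega\int_{K\ge2}\frac{\Pi(d\eta)}{2(K-1)}\iint
\frac{(f(\eta+\delta_x)-f(\eta+\delta_y))^2}{w_x+w_y}\,r_\eta(dx)r_\eta(dy).
\end{split}
\end{equation}
We call a pair of configurations compared in \eqref{form} an \emph{edge}, and
its weight the \emph{conductance}. Let $h$ be bounded away from $0$ and $\infty$
on $\Omega$. The increments along an edge satisfy
$(\nabla f)^2\ge\nabla h\,\nabla(f^2/h)$, which gives the standard inequality
\begin{equation}\label{ground}
\E(f)\ge\mu\big(f^2(h-\hat Th)/h\big).
\end{equation}

\subsection{The coupling}
Write ${\bf y}'\succeq{\bf y}$ if $y_i'\in\{*,y_i\}$ for every $i$. We couple
all populations by using the same mutant or parent index, the same index $i$,
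and the same uniform variable to decide the tournament. Let $u(t)$ be the
probability that $\tau>t$ when the initial population is $(*,\ldots,*)$.

\begin{lemma}\label{lem:couple}
\begin{enumerate}[1)]
\item If $\bY_0'\succeq\bY_0$, then $\bY'_t\succeq\bY_t$ for all $t$. Moreover,
a star of $\bY'_t$ that descends from a position starred in $\bY_0$ is also a
star of $\bY_t$.
\item From every initial population with $K$ stars,
$\frac Kn\,u(t)\le{\bf P}(\tau>t)\le u(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Consider one step. Each of the two contestants in $\bY'$ is at least as fit
as its counterpart in $\bY$. Suppose that the winner in $\bY'$ has the same type
as its counterpart. Then the counterpart wins in $\bY$, where its opponent is no
fitter. This applies when the winner in $\bY'$ is not a star, and also when it
is a star in both populations. Both claims follow by induction.

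2) Take $\bY'_0=(*,\ldots,*)$. The order gives the upper bound. The set of
initial positions with starred descendants in $\bY'_t$ has a
permutation-invariant law and is nonempty with probability $u(t)$. It therefore
meets a given set of $K$ positions with probability at least $Ku(t)/n$. Now use
the second claim of 1).
\end{proof}

\section{Arbitrary population size}\label{sec:exact}

By Lemma \ref{lem:couple} and the Markov property, $u$ is submultiplicative.
Also $u(n)<1$ and $u(t)\ge2^{-t}$. Hence there is $\hat\gamma\in(0,1/2]$ with
\[
1-\hat\gamma=\lim_tu(t)^{1/t}=\inf_{t\ge1}u(t)^{1/t}.
\]

\begin{lemma}\label{lem:psi}
There is a function $\psi$ on $\Omega$ with $K/n\le\psi\le1$ and
$\hat T\psi=(1-\hat\gamma)\psi$, $\mu$-a.e. The probability measure
$\nu=\psi\mu/\mu(\psi)$ satisfies $\nu\hat T=(1-\hat\gamma)\nu$, and
\begin{equation}\label{var}
\hat\gamma=\frac{\E(\psi)}{\mu(\psi^2)}=\min_f\frac{\E(f)}{\mu(f^2)},\qquad
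u(t)\le\frac n{\nu(K)}(1-\hat\gamma)^t .
\end{equation}
\end{lemma}

\begin{proof}
For $0<z<1/(1-\hat\gamma)$ let $U(z)=\sum_tz^tu(t)$ and
$\psi_z=U(z)^{-1}\sum_tz^t\hat T^t1$. Then $K/n\le\psi_z\le1$ by Lemma
\ref{lem:couple}, and $z\hat T\psi_z=\psi_z-1/U(z)$. Since
$u(t)\ge(1-\hat\gamma)^t$, we have $U(z)\to\infty$ as
$z\uparrow1/(1-\hat\gamma)$. Take for $\psi$ a weak limit point in $L^2(\mu)$.
Reversibility gives the equation for $\nu$, and \eqref{ground} with $h=\psi$
gives the variational formula. Finally,
$(1-\hat\gamma)^t={\bf P}_\nu(\tau>t)\ge\nu(K)u(t)/n$.
\end{proof}

\begin{theorem}\label{thm:exact}
For all $n,m,\ba,w$ as in the Introduction and all $t\ge0$, the following hold.
\begin{enumerate}[1)]
\item $d(t)=u(t)$, and the supremum defining $d(t)$ is attained at
$(x_o,\ldots,x_o)$.
\item $\gamma=\hat\gamma$, and $(1-\gamma)^t\le d(t)\le n(1-\gamma)^t$.
\item $d(t)\le(1-\gamma)^t+\sqrt{8\gamma\,n(n+m)\log(en)}$.
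\item $\Theta\le1/\gamma\le2n\Theta$, where
$\Theta=\frac{n+m}{Z_n}\sum_{k=1}^nZ_{n-k}/k$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) The chain started from $(*,\ldots,*)$ dominates the chain started from $\x$
and also a stationary chain. The three coincide from time $\tau$ on, so
$d(t)\le u(t)$. The chain started from $(x_o,\ldots,x_o)$ is the starred chain
with $*$ renamed $x_o$. It contains $x_o$ at time $t$ with probability $u(t)$.
This event is $P_n$-null because $\ba$ is non-atomic.

2) We already have $(1-\hat\gamma)^t\le d(t)\le n(1-\hat\gamma)^t$. So
$\|T^tf\|_\infty=O((1-\hat\gamma)^t)$ for every bounded centered $f$, and the
spectral theorem gives $\gamma\ge\hat\gamma$.

For the converse, keep $n$ fixed and choose $B\subset\{w>1-\e\}$ with
$0<q:=m\ba(B)\le\e$. For $|\eta|=n$ put $f(\eta)=\psi(\eta|_{B^c})$, which
vanishes unless $\eta(B)\ge1$. By \eqref{ewens}, a single family of size $k$ in
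$B$ has weight $(1+O(\e))q/k$, and two or more families in $B$ have weight
$O(q^2)$. Hence, as $\e\to0$,
\[
P_n(f)=O(q),\qquad P_n(f^2)=\frac q{Z_n}\big(\mu(\psi^2)+o(1)\big).
\]
Treating the individuals in $B$ as stars changes the law of one step by $O(\e)$
in total variation. So $Tf=(1-\hat\gamma)f+O(\e)$ a.e.\ on $\{\eta(B)\ge1\}$,
and $P_n(f(f-Tf))/{\rm Var}_{P_n}(f)\to\hat\gamma$.

3) Couple $\bY'$, started from $(*,\ldots,*)$, with $\bY$, started from $\nu$.
Let $K_t'\ge K_t$ be their numbers of stars and $\tau',\tau$ their extinction
times. Let $\varsigma$ be the first time at which $K_t\in\{0,K_t'\}$. Define
\[
g(x)=-x\log x-(1-x)\log(1-x)+(1-x)\log(en).
\]
This function is concave on $[0,1]$. On $\{0\}\cup[1/n,1]$ it is nonincreasing,
with values in $[0,\log(en)]$.

Fix $t<\varsigma$. Let $R$ count the stars of $\bY'_{t+1}$ that descend from
positions starred in $\bY_t$. Then $K_{t+1}\ge R$ by Lemma \ref{lem:couple}.
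When $\bY'$ gains or loses a star, the parent or the victim is uniform among its
stars, so $R/K'_{t+1}$ has conditional mean $K_t/K'_t$. In addition, tournaments
between two stars of $\bY'$ change this ratio by $\pm1/K_t'$, each with
probability $\omega K_t(K'_t-K_t)/2$. Since $g''(x)=-1/(x(1-x))$ is concave,
the corresponding second difference of $g$ is at most $-1/(K_t(K_t'-K_t))$.

It follows that $g(K_t/K'_t)$ has drift at most $-\omega/2$ before $\varsigma$,
whence ${\bf E}\varsigma\le2\log(en)/\omega$. If $\tau'\ne\tau$, then
$\tau=\varsigma$. For every $t_0>0$ we therefore get
\[
d(t)-(1-\gamma)^t\le{\bf P}(\tau'\ne\tau)
\le{\bf P}(\varsigma>t_0)+{\bf P}(\tau\le t_0)
\le\frac{2\log(en)}{\omega t_0}+\gamma t_0 .
\]
Optimize over $t_0$.

4) By \eqref{urn}, $\int_{K=1}r_\eta(\X)\,d\Pi=nZ_n$. So
$\E(1)=\mu(1-\hat T1)$ lies between $\omega nZ_n/2$ and $\omega nZ_n$, while
$\Theta=\mu(1)/(\omega nZ_n)$. Now \eqref{var} gives $\gamma\le\E(1)/\mu(1)$,
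and $\gamma\mu(1)\ge\gamma\mu(\psi)=\mu(\psi(1-\hat T1))\ge\E(1)/n$.
\end{proof}

The other scheme of \cite{LW,BLZ} is \emph{inverse fitness selection}. It
discards one of the $n+1$ individuals present after breeding, with probability
proportional to $1/w$. It is also reversible with respect to $P_n$
\cite[Lemma 2.1]{BLZ}.

\begin{corollary}\label{cor:inv}
The spectral gap $\tilde\gamma$ under inverse fitness selection satisfies
\[
\frac{2n}{n+1}w_-^2\le\frac{\tilde\gamma}{\gamma}\le\frac{2n}{n+1}w_-^{-2}.
\]
Under \eqref{scaling}, the two gaps have the same order, and
$\tilde\gamma\sim2\gamma$ if $\lambda>0$.
\end{corollary}

\begin{proof}
The probability that a given newborn replaces a given individual lies in
$\frac1{n+1}[w_-,w_-^{-1}]$ under inverse fitness selection, and in
$\frac1{2n}[w_-,w_-^{-1}]$ under tournament selection. Compare the Dirichlet
forms.
\end{proof}

\section{The phase transition}\label{sec:phase}
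From now on \eqref{scaling} is in force and $n$ is large. The letter $C$ denotes
positive constants that do not depend on $n$.

\subsection{The case $\rho<0$}
There is a unique $\sigma>0$ with $F(\sigma)=1$. Define
\[
\gamma_*=\frac{c(1-e^{-\sigma})}{1+c}\av{\frac{w}{(1+w)(1-e^{-\sigma}w)}}
\quad\text{if }\lambda=0,\qquad\gamma_*=\frac\sigma2\quad\text{if }\lambda>0 .
\]
By \eqref{rates}, the drift of the number of stars is given by
\begin{equation}\label{drift}
K-\hat TK=K\Delta,\qquad
\Delta(\eta)=\omega\Big[m\av{\frac w{1+w}}-\eta\Big(\frac{1-w}{1+w}\Big)\Big].
\end{equation}
For $\e\in(0,\gamma_*/2)$, call $\eta$ \emph{bad} if
$|n^{1+\lambda}\Delta(\eta)-\gamma_*|>\e$.

\begin{lemma}\label{lem:conc}
There is $\delta>0$ such that
$\Pi(\text{bad},\,|\eta|\le n)\le e^{-\delta m}\min(Z_{n-1},Z_n)$ for large $n$.
\end{lemma}

\begin{proof}
Take $\sigma'\in(\sigma,2\sigma)$ and $s=\exp[-\sigma'/n^\lambda]$. By
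\eqref{laplace},
\[
\EE_s\Delta=\omega m(1-s)\av{\frac w{(1+w)(1-sw)}}.
\]
So $n^{1+\lambda}\EE_s\Delta$ converges to a continuous function of $\sigma'$
whose value at $\sigma$ is $\gamma_*$. Put $g=(1-w)/(1+w)$, so that
$g\le\|\phi\|_\infty n^{-\lambda}$. For $t$ in a fixed neighborhood of $0$ we
have $swe^{tg}\le\exp[-\sigma/(2n^\lambda)]$. By \eqref{laplace}, the second
derivative of $\log\EE_se^{t\eta(g)}$ is at most $Cm$ there. Since
$n^{1+\lambda}\omega m\le c$, Chernoff's bound gives
$\PP_s(\text{bad})\le2e^{-2\delta m}$ for all $\sigma'$ close to $\sigma$, with
$\delta$ independent of $\sigma'$.

Next, $\EE_s|\eta|/n\to F(\sigma')=:1-\e'<1$, and the variance of $|\eta|$ is
$O(n^2/m)$. Thus $(1-2\e')n\le|\eta|\le n-2$ with probability at least $1/2$.
For $j\in\{n-1,n\}$, \eqref{rec} yields
\[
j\,\PP_s(|\eta|=j)\ge\frac m2
\exp\big[-2\e'n^{1-\lambda}(2\sigma+\|\phi\|_\infty)\big].
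\]
Choosing $\sigma'$ close enough to $\sigma$, we obtain
$\PP_s(|\eta|=j)\ge e^{-\delta m/2}$. It remains to note that
$\Pi(\text{bad},\,|\eta|\le n)/Z_j\le s^{-1}\PP_s(\text{bad})/\PP_s(|\eta|=j)$.
\end{proof}

\begin{theorem}\label{thm:fast}
If $\rho<0$, then $\gamma\sim\gamma_*n^{-1-\lambda}$, and for every
$\e_0\in(0,1)$
\[
\tm(\e_0)\sim\frac{1-\lambda}{\gamma_*}\,n^{1+\lambda}\log n .
\]
\end{theorem}

\begin{proof}
\emph{The gap.} Since $\mu(\psi)\ge Z_{n-1}/n$, Lemma \ref{lem:conc} gives
$\nu(\text{bad})\le ne^{-\delta m}$. Integrating \eqref{drift} against $\nu$
gives $\gamma\nu(K)=\nu(K\Delta)$. As $\e$ is arbitrary,
$\gamma\sim\gamma_*n^{-1-\lambda}$.

\emph{The upper bound.} By \eqref{var}, it suffices to prove
$\nu(K)\ge n^\lambda/C$. This is trivial for $\lambda=0$, so let $\lambda>0$.
For an integer $1\le k\le n/2$, put $f(K)=K\log(ek/K)$ if $K\le k$, and
$f(K)=k$ otherwise. This function is concave and nondecreasing.

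If $\eta$ is not bad, a decrease of $K$ is at least as likely as an increase, so
$f-\hat Tf\ge0$. If moreover $K<k$, a decrease has probability at least
$K/(Cn)$, and the second difference of $f$ is at most $-1/(K+1)$. In that case
$f-\hat Tf\ge1/(Cn)$. Consequently
\[
\gamma k\ge\gamma\nu(f)=\nu(f-\hat Tf)\ge\frac{\nu(K<k)}{Cn}-Ckne^{-\delta m}.
\]
When $k$ is a small enough multiple of $n^\lambda$, this gives
$\nu(K<k)\le1/2$, as required.

\emph{The lower bound.} Let $\bX_t$ be a stationary chain. Obtain $\bY_0$ from
$\bX_0$ by starring $k_0=\lfloor n/\log^2n\rfloor$ positions. Since
$\bY_t\succeq\bX_t$,
\[
0\le\Delta(\bY_t)-\Delta(\bX_t)\le\omega\|\phi\|_\infty n^{-\lambda}K_t .
\]
Let $\varsigma$ be the first time at which $\bX_t$ is bad or $K_t>n/\log n$.
Before $\varsigma$ we have $\gamma_-\le\Delta(\bY_t)\le\gamma_+$, where
$\gamma_\pm=(\gamma_*\pm2\e)n^{-1-\lambda}$. In particular
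$K_{t\wedge\varsigma}$ is a supermartingale, so
\[
{\bf P}(\varsigma\le t)\le(t+1)e^{-\delta m}+1/\log n,\qquad
{\bf E}[K_t;\,t<\varsigma]\le k_0(1-\gamma_-)^t.
\]
The process $M_t=(1-\gamma_+)^{-(t\wedge\varsigma)}K_{t\wedge\varsigma}$ is a
submartingale. In one step $K$ changes with probability at most $K/n$. Hence the
martingale part of $M_t$ has variance at most
\[
\frac{k_0}n\sum_{j<t}\frac{(1-\gamma_-)^j}{(1-\gamma_+)^{2j+2}}
\le Ck_0n^\lambda\exp\big[(\gamma_*+7\e)\,t\,n^{-1-\lambda}\big].
\]
For $t=\lfloor(1-\lambda)n^{1+\lambda}\log n/(\gamma_*+8\e)\rfloor$ this is
$o(k_0^2)$, and Chebyshev's inequality gives ${\bf P}(M_t=0)\to0$. Therefore
$d(t)=u(t)\ge{\bf P}(K_t\ge1)\to1$.
\end{proof}

\subsection{The case $\rho=0$}

\begin{theorem}\label{thm:crit}
Let $\lambda=0$ and $\rho=0$, and assume \eqref{tail}. Then $1/\gamma$ and
$\tm(\e_0)$, for every $\e_0\in(0,1)$, are $n^{1+1/\min(a,2)+o(1)}$.
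\end{theorem}

The proof is in Subsection \ref{app:crit}.

\subsection{The case $\rho>0$}
Define
\[
\beta=\frac{1+c\av{w/(1+w)}}{2(1+c)}\quad\text{if }\lambda=0,\qquad
\beta=\frac12\quad\text{if }\lambda>0 .
\]

\begin{theorem}\label{thm:slow}
Let $\rho>0$.
\begin{enumerate}[1)]
\item We have $n^2\gamma\to0$, and so $\tm(\e_0)/n^2\to\infty$ for every
$\e_0\in(0,1)$.
\item If \eqref{tail} holds, then, with $\zeta$ the Riemann zeta function,
\[
\frac1\gamma\sim
\frac{\rho^{a+1}}{\beta c\kappa\,a\,\Gamma(a+1)\,\zeta(a+1)}\;n^{2+(a-1)(1-\lambda)} .
\]
Moreover $\sup_t|d(t)-e^{-\gamma t}|\to0$, so
$\tm(\e_0)\sim\gamma^{-1}\log(1/\e_0)$.
\end{enumerate}
\end{theorem}

The proof is in Subsection \ref{app:slow}. An equivalent form of the formula is
\[
\gamma\sim\frac{\beta m}n\av{\frac{1-w}{w^{-\rho n}-1}}.
\]
Here $\beta m/n$ is the rate at which mutants would enter if they all had
maximal fitness. The averaged quantity is the classical fixation probability
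(cf.\ Kimura \cite{Kim}) of a single mutant against the fittest allele. The
population size that appears in it is $\rho n$, the size of the condensate.

\paragraph{Example.}
As in \cite{BLZ}, let $\ba$ be Lebesgue measure on $[0,1]$ and
$\phi(x)=|x-0.3|^p$. Then \eqref{tail} holds with $\kappa=2$ and $a=1/p$. For
$p\ge1$ we have $\rho=-\infty$, so there is always a cutoff. For $p=1/2$ and
$\lambda=0$, put $c_*=1/\av{(e^\phi-1)^{-1}}$. The mixing time is of order
$n\log n$ for $c>c_*$, equals $n^{3/2+o(1)}$ for $c=c_*$, and is of order $n^3$
for $c<c_*$.

\begin{remark}
At $\rho=0$ we identify only the exponent, and only for $\lambda=0$. For inverse
fitness selection, Corollary \ref{cor:inv} transfers the results on the gap, but
not those on $d(t)$.
\end{remark}

\section{Appendix}
Here $\rho\ge0$, so $\av{1/\phi}<\infty$ and $\Pi$ is finite. We replace $\Pi$
by its normalization $\PP=\PP_1$. This multiplies $\mu$ and $\E$ by the same
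constant and does not affect \eqref{var}. Under $\PP$, the variable
$K=n-|\eta|$ may be negative.

\subsection{The case $\rho=0$}\label{app:crit}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Put $b=\min(a,2)$. By Theorem \ref{thm:exact}, it suffices to prove
$\gamma=n^{-1-1/b+o(1)}$. The condition $\rho=0$ says that $\EE|\eta|=n$.

\emph{Upper bound on $\gamma$.} We have $\E(K)\le\omega(n+m)=1/n$ and
$\mu(K^2)=\EE K^+=\frac12\EE|K|$. Let $S$ count the individuals in families
whose size lies in a prescribed set. By independence and Jensen's inequality,
$\EE|K|\ge\EE|S-\EE S|$.

Families of size one give $\EE|K|\ge n^{1/2}/C$. Now use the sizes in $[l,2l]$
with $l=\lceil n^{1/a}\rceil$. Since $\av{w^j}\asymp j^{-a}$, the number of such
families is Poisson with mean of order one, so $\EE|K|\ge n^{1/a}/C$. Thus
$\gamma\le Cn^{-1-1/b}$ by \eqref{var}.

\emph{Lower bound on $\gamma$.} Remove $\omega$ and the fitness denominators
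from \eqref{form}, and call the resulting form $\tilde\E$. Then
$\E\ge\omega\tilde\E/2$. The form $\tilde\E$ belongs to the continuous-time
chain, with generator $\cal A$, in which every individual is replaced by $y$ at
rate $\varrho(dy)=r_\eta(dy)+K\delta_*(dy)$. We apply the analogue of
\eqref{ground} to this chain.

Fix a small $\e>0$ and set $\delta=n^{-1/b-\e}$, $s=1-\delta$ and
$\chi=1/(1-sw)$. Then $1\le\chi\le\chi(*)=1/\delta=o(n)$. Let
$\chi_1,\ldots,\chi_n$ be the values of $\chi$ on the population, stars
included, and define
\[
L=\sum_i\chi_i,\qquad L'=\sum_i\chi_i(1-\delta\chi_i),\qquad
\bar L=m\av{\frac{w\chi}{1-w}}.
\]
By \eqref{tail}, $n\le\bar L\le Cn\delta^{b-2}\log n$. We take $h=K/L$ and bound
$V=-{\cal A}h/h$ from below.

Let $W$ be the total mass of $\varrho$. The identities $sw\chi=\chi-1$ and
$sm\av{w\chi}=n-\delta\bar L$ give
\[
{\cal A}K=(n-W)K,\qquad{\cal A}L=\frac ns(L-\delta\bar L)-WL .
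\]
If a jump multiplies $K$ by $1+k$ and $L$ by $1+\ell$, the relative change of
$h$ is $k-\ell-(k\ell-\ell^2)/(1+\ell)$. Writing $\sum$ for the sum over jumps
weighted by their rates, we get
\begin{equation}\label{V}
V=\frac{n\delta}s\Big(1-\frac{\bar L}L\Big)+\sum\frac{k\ell-\ell^2}{1+\ell}.
\end{equation}
Every jump has $k\ell\ge0$ and $|\ell|\le1/(\delta L)=o(1)$.

Let $\varrho'$ be $\varrho$ plus the counting measure of the population, and put
$Q=\varrho'(\delta^{-1}-\chi)$. Then $\sum k\ell=Q/L$ and
$Q\ge m\av{w(\delta^{-1}-\chi)}\ge n/(C\delta)$. To bound $\sum\ell^2$, separate
the jumps that decrease $L$, the copies that increase it, and the mutations that
increase it. This gives
\[
L^2\sum\ell^2\le\sum_i\int(\chi_i-\chi(y))_+^2\,\varrho'(dy)+nm\av{\chi^2}
\le Q(L-L')+Cn\bar L .
\]
In the last step we used
$(\chi_i-\chi(y))_+^2\le\delta\chi_i^2(\delta^{-1}-\chi(y))$ and
$m\av{\chi^2}\le\bar L/w_-$. Hence
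\begin{equation}\label{V2}
\sum\frac{k\ell-\ell^2}{1+\ell}\ge\frac{Q(L'-3/\delta)-Cn\bar L}{L^2}.
\end{equation}

Consider the event $\G=\{L'\ge n^{2/b-\e(b-1)}\}$. For small $\e$, on $\G$ the
quantity $L'$ is of larger order than each of $1/\delta$, $\delta\bar L$ and
$(\delta\bar L)^2$. So the right side of \eqref{V2} is at least
$nL'/(C\delta L^2)$. If $L\ge2\bar L$, then \eqref{V} gives $V\ge n\delta/2$. If
$L<2\bar L$, then
\[
\frac{n\delta\bar L}{sL}\le\frac{4n\delta\bar L^2}{L^2}\le\frac{nL'}{C\delta L^2},
\]
and again $V\ge n\delta/2$. Outside $\G$ we use the trivial bound $V\ge-Cn^2$.

We claim that $\PP(\G^c)$ decays faster than any power of $n$. Let first
$a\ge2$. The number of families of size one with $\phi$ above a small positive
constant is Poisson with mean of order $n$, and each contributes at least $1/2$
to $L'$. Let now $a<2$ and $l=\lceil n^{1/a-\e(a-1)/3}\rceil$. The number of
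families of size at least $l$ with $\phi\in[1/l,2/l]$ is Poisson with mean at
least $nl^{-a}/C$, which grows like a positive power of $n$. One such family
contributes at least $l^2/C$ to $L'$, which is enough. This proves the claim.

Finally, $\mu(\psi^2)\ge n^{-2}\EE K^+\ge n^{-2}$, so the contribution of $\G^c$
is negligible:
\[
\gamma\mu(\psi^2)=\E(\psi)\ge\frac\omega2\,\mu(V\psi^2)
\ge\frac{\omega n\delta}5\,\mu(\psi^2).
\]
Thus $\gamma\ge n^{-1-1/b-\e}/C$.
\end{proof}

\subsection{The case $\rho>0$}\label{app:slow}

\subsubsection{Typical configurations}
Put $N=\rho n$. The mean measure of $\eta$ has density $mw/(1-w)\le cn/\phi$
with respect to $\ba$, so $\EE K/N\to1$. The number of individuals with
$\phi\ge\e$ has variance $O(n^{1+\lambda})$. The mean number of the others is at
most $cn\av{\phi^{-1}1_{\phi<\e}}$. Therefore, for uniformly bounded functions
$f_n$,
\begin{equation}\label{lln}
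\EE|\eta(f_n)-\EE\eta(f_n)|=o(n).
\end{equation}

Let $\vartheta$ be the function that equals $0$ up to $N/4$, equals $1$ from
$N/2-1$ on, and is linear in between. Then
$\mu(\vartheta(K)^2)\ge(1-o(1))/n$ and
$\E(\vartheta(K))\le Cn^{-3}\PP(K\le N/2)=o(n^{-3})$. With \eqref{var} and
Theorem \ref{thm:exact}, this proves part 1) of Theorem \ref{thm:slow}.

Assume \eqref{tail} from now on. Fix $R>0$ and define
\[
v=-N\log w,\qquad B=\{v\le R\},\qquad q=c\kappa\rho^{-a}n^{(1-\lambda)(1-a)} .
\]
Then $m\ba(v\le t)\sim qt^a$ for each $t>0$, and $m\ba(v\le t)\le Cqt^a$ for all
$t$. It follows that
\begin{equation}\label{J}
\PP(\eta(B)>0)\le m\av{-1_B\log(1-w)}=O(q\log n),\qquad
m\av{\frac{v1_B}{e^v-1}}\sim qJ_R,
\end{equation}
where $J_R=\int_0^Rav^a(e^v-1)^{-1}dv$. Since
$J_\infty=a\Gamma(a+1)\zeta(a+1)$, the formula to be proved is
\begin{equation}\label{goal}
\gamma\sim\frac{\beta qJ_\infty}{nN}.
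\end{equation}

\begin{lemma}\label{lem:jump}
There are constants $\e_R$, tending to $0$ as $R\to\infty$, such that uniformly
in $j\ge n-N/2$
\[
\PP(|\eta|=j)\le Cq/n,\qquad\PP(\eta(B^c)=j)\le(\e_R+o(1))\,q/n .
\]
\end{lemma}

\begin{proof}
Let $S$ count the individuals in families of size at most $\delta n$. By
\eqref{ewens}, for every measurable $A\subset\X$,
\[
\begin{split}
\PP(\eta(A)=j)&\le\PP(S\ge j)+\sum_{l>\delta n}\frac ml\av{w^l1_A}\PP(\eta(A)=j-l)\\
&\le\PP(S\ge j)+\frac m{\delta n}\av{e^{-\delta v/\rho}1_A}.
\end{split}
\]
For fixed $\delta$, the last term is at most $Cq/n$ when $A=\X$, and at most
$\e_Rq/n$ when $A=B^c$.

Put $a'=\min(a,3/2)$. Then $\av{w^l}\le C(l/n^\lambda)^{-a'}$, so $S$ has
variance $\Sigma\le Cn^{2-(1-\lambda)(a'-1)}$. Also $\EE S\le n-N+o(n)$.
Bennett's inequality for a compound Poisson sum with jumps at most $\delta n$
states that
\[
\PP(S-\EE S\ge x)\le\big(e\Sigma/(\delta nx)\big)^{x/(\delta n)}.
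\]
With $x=N/3$ and $\delta$ small, it gives $\PP(S\ge n-N/2)=o(q/n)$.
\end{proof}

Define
\[
D(\eta)=\frac K2+\int_{B^c}\frac{r_\eta(dx)}{1+w_x}.
\]
By \eqref{lln} and \eqref{J}, $D=\frac12\big(n+m\av{w/(1+w)}\big)+o(n)$ in
probability. Let $\G$ be the set of configurations with $\eta(B)=0$,
$|K/N-1|\le\epsilon_n$ and $|n\omega D-\beta|\le\epsilon_n$. If
$\epsilon_n\to0$ slowly enough, then $\PP(\G)\to1$. Lemma \ref{lem:jump} gives
$\mu(K\le N/2)=O(q\log n/n)=o(1/n)$. Hence
\begin{equation}\label{mass}
\mu(\G)\sim1/N,\qquad\mu(\Omega\setminus\G)=o(1/N).
\end{equation}

\subsubsection{Edges with one competing family}
The \emph{union} of an edge in \eqref{form} is $\eta+\delta_y$ for the first
integral and $\eta+\delta_x+\delta_y$ for the second. We classify edges by the
number of families that their union has in $B$.

Let $\eta(B)=0$, $M=n-|\eta|\ge1$, $y\in B$ and $\eta_g=\eta+g\delta_y$. Define
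\begin{equation}\label{ladder}
\begin{split}
\E_{\eta,y}(f)={}&\sum_{g=0}^{M-1}\frac{w_y^{g+1}}{1+w_y}
\big(f(\eta_{g+1})-f(\eta_g)\big)^2\\
&+\sum_{g=1}^{M-1}\frac{w_y^g}g\int_{B^c}
\frac{(f(\eta_g+\delta_x)-f(\eta_g))^2}{1+w_x}\,r_\eta(dx)\\
&+\sum_{g=0}^{M-2}\frac{w_y^{g+1}}{M-g-1}\int_{B^c}
\frac{(f(\eta_g+\delta_x)-f(\eta_{g+1}))^2}{w_x+w_y}\,r_\eta(dx).
\end{split}
\end{equation}
The three sums describe exchanges between $*$ and $y$, between $*$ and $B^c$,
and between $y$ and $B^c$. Consider the edges with exactly one family in $B$,
leaving out the exchanges within $B^c$. By \eqref{ewens}, their contribution to
$\E(f)$ is exactly
\begin{equation}\label{one}
\omega\int_{\eta(B)=0,\ |\eta|<n}\PP(d\eta)\int_Bm\ba(dy)\,\E_{\eta,y}(f).
\end{equation}

\subsubsection{Lower bound on $\gamma$}
Let $1\le g\le M-2$. In \eqref{ladder}, the configurations $\eta_g$ and
$\eta_{g+1}$ are joined directly, and also through each $\eta_g+\delta_x$. The
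two edges through $\eta_g+\delta_x$ have conductance in series at least
$w_y^{g+1}r_\eta(dx)/(M(1+w_x))$. Therefore
\[
\E_{\eta,y}(\psi)\ge\sum_{g=0}^{M-1}C_g\big(\psi(\eta_{g+1})-\psi(\eta_g)\big)^2
\ge\frac{\psi(\eta)^2}{\sum_gC_g^{-1}},
\]
where $C_g=w_y^{g+1}D(\eta)/M$ for $1\le g\le M-2$, and $C_g=w_y^{g+1}/2$ for
$g\in\{0,M-1\}$. The second inequality is Cauchy--Schwarz, with
$\psi(\eta_M)=0$. Uniformly in $\eta\in\G$ and $y\in B$,
\[
\sum_gC_g^{-1}\sim\frac{MN}{D(\eta)}\cdot\frac{e^{v(y)}-1}{v(y)} .
\]
Inserting this in \eqref{one} and using \eqref{J}, we obtain
\[
\gamma\mu(\psi^2)=\E(\psi)\ge(1-o(1))\frac{\beta qJ_R}{nN}\,\mu(\psi^21_\G).
\]
Since $K/n\le\psi\le1$, \eqref{mass} gives $\mu(\psi^21_\G)\sim\mu(\psi^2)$.
Letting $R\to\infty$ proves the lower bound in \eqref{goal}.

\subsubsection{Upper bound on $\gamma$}
For a general configuration put $G=\eta(B)$ and $M=K+G$, and let $\bar v$ be the
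average of $v$ over the individuals in $B$. Define
\[
\Phi(z,v)=\frac{e^{vz}-1}{e^v-1},\qquad
H=\vartheta(M)\big(1-\Phi(G/M,\bar v)\big),
\]
with $\Phi(z,0)=z$, and $H=\vartheta(M)$ when $G=0$. Then $H=0$ when $K=0$, and
$\mu(H^2)\sim1/N$ by \eqref{mass}.

The function $\Phi$ is smooth on $[0,1]\times[0,R]$, with
$|\Phi|+|\partial_v\Phi|\le Cz$. A step that keeps $G\ge1$ changes $\bar v$ by
$O(1/G)$. Hence $H$ changes by $O(1/n)$ along every edge. Exchanges within
$B^c$ do not change it. We estimate $\E(H)$ class by class.

\paragraph{No family in $B$.}
Only the factor $\vartheta$ changes, and only if $n-N/2\le\eta(B^c)\le n$. By
Lemma \ref{lem:jump}, these edges contribute at most
$C(\e_R+o(1))\,\omega q/n$, with $C$ independent of $R$.

\paragraph{At least two families in $B$.}
Call this event $A$. The terms $l<g$ in \eqref{rec}, together with \eqref{J},
give
\[
\PP(A,\,G=g)\le\frac{m\ba(B)\,\PP(G\ge1)}g\le\frac{Cq^2\log n}g .
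\]
An edge on which $H$ changes has a union with $M\ge N/5$ and $K\ge0$. Apply
\eqref{urn} once to the first integral in \eqref{form} and twice to the second.
The total conductance of these edges is then at most
\[
C\omega n\,\PP(A)+C\omega n^2\,\EE\Big[\frac1{K+1};\,A,\ K\ge0,\ M\ge N/5\Big]
\le C\omega nq^2\log^2n .
\]
For the last inequality, condition on $\eta|_{B^c}$, which determines $M$, and
sum $1/(g(M-g+1))$ over $1\le g\le M$. The contribution to $\E(H)$ is
$O(\omega q^2\log^2n/n)=o(\omega q/n)$.

\paragraph{One family in $B$.}
We use \eqref{one}. The conductances in \eqref{ladder} sum to $O(n\log n)$. By
Lemma \ref{lem:jump}, the terms with $M<N/2$ therefore contribute
$O(\omega q^2\log n/n)=o(\omega q/n)$.

For $M\ge N/2$ the factor $\vartheta$ equals $1$ on all edges of
\eqref{ladder}. In its three sums, the ratio $G/M$ changes by
\[
\frac1M,\qquad\frac g{M(M-1)},\qquad\frac{M-g-1}{M(M-1)},
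\]
respectively. Uniformly in $\eta$ and $y$, the resulting Riemann sums give
\[
\E_{\eta,y}(H)\sim\frac{D(\eta)}{M^2}\int_0^1
e^{-zv(y)M/N}\,\big(\partial_z\Phi(z,v(y))\big)^2dz .
\]
This is $O(1/n)$. For $\eta\in\G$ it is asymptotic to
$D(\eta)N^{-2}\,v(y)/(e^{v(y)}-1)$. By \eqref{J}, this class contributes
$(1+o(1))\beta qJ_R/(nN^2)$.

\medskip
Adding the three contributions and using \eqref{var}, we get
\[
\limsup_n\frac{nN\gamma}q\le\beta J_R+C\e_R .
\]
Letting $R\to\infty$ completes the proof of \eqref{goal}. In particular
$\gamma\,n(n+m)\log n=O(q\log n)\to0$. Parts 2) and 3) of Theorem
\ref{thm:exact} now give $\sup_t|d(t)-e^{-\gamma t}|\to0$, which proves Theorem
\ref{thm:slow}. \qed

\begin{thebibliography}{99}
\bibitem{AGL} I.~Armend\'ariz, S.~Grosskinsky, M.~Loulakis, Metastability in a
condensing zero-range process in the thermodynamic limit, arXiv:1507.03797.
\bibitem{BLZ} D.~Bertacchi, J.~Lember, F.~Zucca, An evolution model with
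uncountably many alleles, arXiv:2205.00330.
\bibitem{BDG} A.~Bianchi, S.~Dommers, C.~Giardin\`a, Metastability in the
reversible inclusion process, arXiv:1605.05140.
\bibitem{CC} B.~Cloez, J.~Corujo, Uniform in time propagation of chaos for a
Moran model, arXiv:2107.10794.
\bibitem{Co} J.~Corujo, On the spectrum and ergodicity of a neutral
multi-allelic Moran model, arXiv:2010.08809.
\bibitem{DR} P.~Donnelly, E.~R.~Rodrigues, Convergence to stationarity in the
Moran model, \emph{J. Appl. Probab.} 37 (2000).
\bibitem{Ew} W.~J.~Ewens, The sampling theory of selectively neutral alleles,
\emph{Theor. Popul. Biol.} 3 (1972).
\bibitem{Fe} P.~Fearnhead, Perfect simulation from population genetic models
with selection, \emph{Theor. Popul. Biol.} 59 (2001).
\bibitem{HS} J.~Hermon, J.~Salez, Cutoff for the mean-field zero-range process
with bounded monotone rates, arXiv:1811.03520.
\bibitem{Hu} M.~Huber, Perfect sampling using bounding chains,
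\emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{KM} K.~Khare, N.~Mukherjee, Convergence analysis of some multivariate
Markov chains using stochastic monotonicity, arXiv:1302.5606.
\bibitem{Kim} M.~Kimura, On the probability of fixation of mutant genes in a
population, \emph{Genetics} 47 (1962).
\bibitem{Kin} J.~F.~C.~Kingman, A simple model for the balance between selection
and mutation, \emph{J. Appl. Probab.} 15 (1978).
\bibitem{LW} J.~Lember, C.~Watkins, An evolutionary model that satisfies
detailed balance, arXiv:1902.10834.
\bibitem{LLP} D.~A.~Levin, M.~J.~Luczak, Y.~Peres, Glauber dynamics for the
mean-field Ising model: cut-off, critical power law, and metastability,
\emph{Probab. Theory Related Fields} 146 (2010).
\bibitem{Wa} J.~C.~Watkins, Convergence time to the Ewens sampling formula in
the infinite alleles Moran model, \emph{J. Math. Biol.} 60 (2010).
\end{thebibliography}

\end{document}
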